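\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\vp}{\varphi}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examples}[thm]{Examples}
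\numberwithin{equation}{section}

\begin{document}

\title[Initial Tukey structures below p-points]{A classification of the ultrafilters and the initial Tukey structures below rapid p-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Dobrinen and Todorcevic on Laflamme's ultrafilters $\cU_\alpha$, we classify the ultrafilters Tukey reducible to an arbitrary rapid p-point. Each is isomorphic to a countable iterated Fubini product of rapid p-points, and the Tukey order between two such products can be read off from their factors. Assuming CH, we characterize the partial orders formed by the Tukey types of the p-points below a p-point: they are the orders of size at most $\aleph_1$ which have a greatest element and in which countable sets have lower bounds. We also characterize the countable initial Tukey structures below rapid p-points. The finite ones are exactly the finite lattices. Finally, we answer two questions of Dobrinen and Todorcevic. Every ultrafilter Tukey reducible to a p-point is basically generated, but under CH it need not be an iterated Fubini product of p-points.
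\end{abstract}

\maketitle

\section{Overview}

In \cite{DT2}, Dobrinen and Todorcevic studied a hierarchy of rapid p-points $\cU_\alpha$, $\alpha<\om_1$, introduced by Laflamme \cite{La}. They proved a Ramsey-classification theorem for fronts on a topological Ramsey space attached to $\cU_\alpha$, and drew two conclusions from it. The ultrafilters Tukey reducible to $\cU_\alpha$ are iterated Fubini products of rapid p-points, and their Tukey types form a descending chain. Later papers carried out the same scheme for further Ramsey spaces.

Here we find the general form of both conclusions. The first holds for \emph{every} rapid p-point, with no Ramsey space and no partition property (Theorem \ref{thm.A}). The hypothesis of rapidity cannot be removed. As for the second, the Tukey order below any rapid p-point is governed by the semilattice which the p-points below it generate (Theorem \ref{thm.B}). Under CH, this semilattice and its set of generators can be prescribed freely, subject only to some simple necessary conditions (Theorem \ref{thm.C}). This yields the characterizations in Corollary \ref{cor.D}. It also corrects the count of Tukey types in \cite{DT2}: for infinite $\alpha$, the chain below $\cU_\alpha$ has one further member for each limit ordinal $\lambda\le\alpha$ (Examples \ref{ex}).

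There are two main new ideas. First, a cofinal map on a p-point assigns a closed subset of $\beta\om$ to each finite set of integers, and we show that these closed sets may be taken to be finite. This fact replaces the canonization of equivalence relations on fronts. Second, we build Tukey reductions from generic partial functions of several variables instead of projection maps. Such functions can be added for any prescribed family of inequalities, and a Ramsey-classification theorem for the resulting structures (Theorem \ref{thm.canon}) lets us destroy all unwanted p-points.

We do not determine which orders are formed by the Tukey types of \emph{all} ultrafilters below a non-rapid p-point. Below a rapid p-point, our abstract characterization of these orders covers the countable ones.

\section{Introduction, Background and Definitions}

All filters are on countable sets and are ordered by $\supseteq$. For filters $\cV,\cD$, the Tukey relation $\cV\le_T\cD$ holds iff there is a \emph{monotone cofinal map} $\vp:\cD\to\cV$, that is, a $\sse$-preserving map whose range is a base of $\cV$. It suffices to define such a map on a base of $\cD$; see \cite{DT0}. A cartesian product of filters is regarded as a filter on the disjoint union of their base sets. A finite product is the least upper bound of its factors under $\le_T$. We write $f(\cD)=\{A:f^{-1}[A]\in\cD\}$, so that $f(\cD)\le_T\cD$. Isomorphism of ultrafilters is denoted by $\cong$.

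A \emph{p-filter} is a filter which contains the cofinite sets and contains a pseudo-intersection of any countably many of its members. A \emph{p-point} is an ultrafilter which is a p-filter. A nonprincipal ultrafilter on $\om$ is \emph{rapid} if for every $h:\om\to\om$ it has a member $X$ with $|X\cap h(n)|\le n$ for all $n$. An ultrafilter $\cV$ is \emph{basically generated} \cite{DT0} if it has a base $\mathcal B$ such that every sequence in $\mathcal B$ which converges in the Cantor topology to a member of $\mathcal B$ has a subsequence whose intersection is in $\cV$.

The \emph{Fubini product} $\lim_{n\to\cW}\cV_n$ consists of the sets $A$ of pairs whose section $(A)_n$ lies in $\cV_n$ for $\cW$-many $n$. As in \cite{DT2}, we describe its iterations by trees.

\begin{defn}
A \emph{Fubini tree} is a well-founded tree $T\sse\om^{<\om}$ in which each nonterminal node $\sigma$ has all its immediate successors and is labelled by a p-point $\cW_\sigma$ on $\om$. A nonempty subtree $R$ is \emph{thick} if $R(\sigma):=\{n:\sigma^\frown n\in R\}\in\cW_\sigma$ for each $\sigma\in R$ which is nonterminal in $T$. The sets of terminal nodes of thick subtrees form a base of an ultrafilter $\cV_T$. The ultrafilters $\cV_T$ are the \emph{iterated Fubini products of p-points}.
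\end{defn}

If $T$ has one node, then $\cV_T$ is principal. Otherwise $\cV_T\cong\lim_{n\to\cW_\emptyset}\cV_{T_{\langle n\rangle}}$, where $T_\sigma$ denotes the tree above $\sigma$.

\begin{defn}
Let $\cU$ be a p-point. Its \emph{initial Tukey structure} $\sT(\cU)$ is the partial order of Tukey types of nonprincipal ultrafilters $\le_T\cU$. Let $\sP(\cU)$ be the set of Tukey types of p-points $\le_T\cU$, and let $\sS(\cU)$ be the upper semilattice of Tukey types of nonempty finite cartesian products of such p-points.
\end{defn}

Todorcevic \cite{RT} proved that the ultrafilters Tukey reducible to a selective ultrafilter are its iterated Fubini powers. The next step was the following.

\begin{thm}[Dobrinen and Todorcevic \cite{DT1,DT2}]\label{thm.DT}
Let $\alpha<\om_1$. Every ultrafilter Tukey reducible to $\cU_\alpha$ is isomorphic to an iterated Fubini product of members of a fixed countable family of rapid p-points, and $\sP(\cU_\alpha)$ is a chain of type $(\alpha+1)^*$.
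\end{thm}

Dobrinen, Mijares and Trujillo \cite{DMT} realized the finite Boolean algebras as initial Tukey structures, and $[\om]^{<\om}$ as an initial segment of the Tukey types of p-points. They asked which initial Tukey structures are possible in general. Outside the p-points, Dobrinen \cite{D1} obtained finite chains, and \"Ozalp \cite{Oz} found the four types below a stable ordered-union ultrafilter. Raghavan and Shelah \cite{RS} embedded $\mathcal P(\om)/\mathrm{Fin}$ into the p-points, under both the Rudin-Keisler and the Tukey order and assuming only MA($\sigma$-centered), though not as an initial segment.

In \cite{DT0} it was asked whether every ultrafilter Tukey reducible to a p-point is basically generated, and whether some basically generated ultrafilter is not an iterated Fubini product of p-points. Our first theorem answers both questions, the second under CH.

\begin{thm}\label{thm.A}
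\begin{enumerate}
\item Every ultrafilter Tukey reducible to a p-point is basically generated.
\item Let $\cU$ be a rapid p-point. An ultrafilter is Tukey reducible to $\cU$ iff it is isomorphic to an iterated Fubini product of p-points Tukey reducible to $\cU$. All such p-points are rapid.
\item Assume CH. There are a p-point $\cU$ and an ultrafilter $\cV\le_T\cU$ which is not isomorphic to an iterated Fubini product of p-points.
\end{enumerate}
\end{thm}

Call a partial order \emph{$\sigma$-bounded} if it has a greatest element and each of its countable subsets has a lower bound. For a p-point $\cU$, both $\sP(\cU)$ and $\sS(\cU)$ are $\sigma$-bounded and have size at most $\mathfrak c$ (Lemma \ref{lem.lower}). Given a $\sigma$-bounded upper semilattice $S$, let $\Id(S)$ be its lattice of nonempty ideals. Let $\widehat S$ be the set of nonempty filters of $\Id(S)$, including the improper one, ordered by reverse inclusion. Then $S$ embeds into $\widehat S$, and $\widehat S\cong S$ when $S$ is finite.

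Let $T$ be a Fubini tree with more than one node and with all labels $\le_T\cU$. For thick $R\sse T$, let $I(R)$ be the ideal of $\sS(\cU)$ generated by the types of the labels occurring in $R$. Let $\Phi(T)\in\widehat{\sS(\cU)}$ be the filter of all ideals which include some $I(R)$.

\begin{thm}\label{thm.B}
Let $\cU$ be a rapid p-point. Then $\cV_T\mapsto\Phi(T)$ induces an order embedding of $\sT(\cU)$ into $\widehat{\sS(\cU)}$. Its range contains every filter generated by a decreasing sequence of countably generated ideals. In particular, it is an isomorphism if $\Id(\sS(\cU))$ is countable.
\end{thm}

\begin{thm}\label{thm.C}
Assume CH. Let $S$ be a $\sigma$-bounded upper semilattice of size at most $\aleph_1$. Let $P\sse S$ contain the greatest element and generate $S$ under nonempty finite joins. Then there are a rapid p-point $\cU$ and an isomorphism of $S$ onto $\sS(\cU)$ which maps $P$ onto $\sP(\cU)$.
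\end{thm}

\begin{cor}\label{cor.D}
Assume CH, and let $Q$ be a nonempty partial order.
\begin{enumerate}
\item $Q\cong\sP(\cU)$ for some p-point $\cU$ iff $Q$ is $\sigma$-bounded and $|Q|\le\aleph_1$. In that case $\cU$ may be taken rapid.
\item If $Q$ is countable, then $Q\cong\sT(\cU)$ for some rapid p-point $\cU$ iff $Q\cong\widehat S$ for some upper semilattice $S$ with least and greatest elements.
\item If $Q$ is finite, then $Q\cong\sT(\cU)$ for some rapid p-point $\cU$ iff $Q$ is a lattice.
\end{enumerate}
\end{cor}

Theorem \ref{thm.A} is proved in Section \ref{sec.iso}, and the other three results in Section \ref{sec.tukey}.

\section{Cofinal maps on countable products of p-points}

In this section $\cD=\prod_{n<\kappa}\cW_n$ is a product of p-points, with $1\le\kappa\le\om$ and base set $\kappa\times\om$. The letters $r,s,t$ denote finite sets. For a family $\cF$ of nonempty finite sets, put $\cF|Y=\{t\in\cF:t\sse Y\}$. Call $\cF$ \emph{large} if $\cF|Y\ne\emptyset$ for all $Y\in\cD$. The sets $\cF|Y$ then generate a filter $\cD\re\cF\le_T\cD$, which contains the cofinite subsets of $\cF$. If a large family is split into finitely many parts, one part is large.

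The first lemma is the usual diagonalization for p-points, adapted to products.

\begin{lem}[Fusion]\label{lem.fusion}
Let $X\in\cD$, and let $Y_{s,k}\in\cD$ for $s\sse X$ and $k<\om$. There are finite sets $\emptyset=s_0\sse s_1\sse\cdots\sse X$ with union $Y\in\cD$ such that $Y\sse s_i\cup Y_{s_i,i}$ and $s_{i+1}\sse i\times\om$ for all $i$.
\end{lem}

\begin{proof}
Take $X'\sse X$ in $\cD$ each of whose columns is almost contained in every $Y_{s,k}$. Choose $g(m)>m$ so that every $(n,j)\in X'$ with $n<m$ and $j\ge g(m)$ lies in $Y_{s,k}$ whenever $s\sse X\cap(m\times m)$ and $k\le m$. The intervals $[g^i(0),g^{i+1}(0))$ partition $\om$. Take uncountably many almost disjoint infinite unions of these intervals. Each $\cW_n$ contains at most one of them, so one of them belongs to no $\cW_n$. List its intervals increasingly as $[m_i,g(m_i))$, and put
\[
s_{i+1}=s_i\cup\{(n,j)\in X':n<i,\ g(m_i)\le j<m_{i+1}\}.
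\]
The union $Y$ is in $\cD$. Since $i\le m_i$ and $s_i\sse m_i\times m_i$, the choice of $g$ gives $Y\setminus s_i\sse Y_{s_i,i}$.
\end{proof}

For a monotone $\vp:\cD\to\mathcal P(\om)$, let $\vp^*(s)=\bigcap_{Y\in\cD}\vp(s\cup Y)$. For a single p-point, the two parts of the next lemma are essentially Theorem 20 of \cite{DT0} and Theorem 17 of \cite{RT}. See also \cite{D2}.

\begin{lem}\label{lem.cont}
\begin{enumerate}
\item Let $\vp:\cD\to\mathcal P(\om)$ be monotone. There are $X\in\cD$ and finite sets $s_m$ such that, for all $Y\sse X$ in $\cD$ and all $m$, we have $m\in\vp(Y)$ iff $m\in\vp^*(Y\cap s_m)$.
\item If $\cV\le_T\cD$ is a nonprincipal ultrafilter, then $\cV=f(\cD\re\cF)$ for some large $\cF$ and some finite-to-one $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $Y_{s,k}$ so that $k\notin\vp(r\cup Y_{s,k})$ for every $r\sse s$ with $k\notin\vp^*(r)$. Let $X=\bigcup_ms_m$ be given by fusion. If $Y\sse X$, then $Y\sse(Y\cap s_m)\cup Y_{s_m,m}$, and the equivalence follows.

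(2) Apply (1) to a monotone cofinal $\vp:\cD\to\cV$, noting that $\vp^*(\emptyset)=\emptyset$. Let $\cF$ consist of those $r$ for which some $m$ satisfies $r\sse s_m$ and $m\in\vp^*(r)$, and let $f(r)$ be the least such $m$. Then $f$ is finite-to-one, and $\emptyset\ne f[\cF|Y]\sse\vp(Y)$ for all $Y\in\cD$. So the proper filter $f(\cD\re\cF)$ includes $\cV$.
\end{proof}

\begin{lem}\label{lem.lower}
If $\cU$ is a p-point, then $\sP(\cU)$ and $\sS(\cU)$ are $\sigma$-bounded and have size at most $\mathfrak c$.
\end{lem}

\begin{proof}
The bound on size follows from Lemma \ref{lem.cont}(2). Let $\cV_n=f_n(\cU\re\cF_n)$, $n<\om$, be as in that lemma. Both $f_n$ and $\max$ are finite-to-one on $\cF_n$. So $\om$ can be cut into consecutive finite intervals $J_i$ such that, for each $n$ and all but finitely many $r\in\cF_n$, the numbers $f_n(r)$ and $\max r$ lie in the same interval or in adjacent ones. Choose $e<3$ with $\bigcup_iJ_{3i+e}\in\cU$, and a finite-to-one $h$ which is constant on each $J_{3i+e-1}\cup J_{3i+e}\cup J_{3i+e+1}$. Then $h\circ f_n$ and $h\circ\max$ agree on a member of $\cU\re\cF_n$, so $h(\cV_n)=h(\cU)$. Thus the p-point $h(\cU)$ is below every $\cV_n$.
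\end{proof}

\begin{lem}\label{lem.compact}
If $\cV\le_T\cD$ is a p-point, then $\cV$ is Tukey reducible to the product of finitely many of the $\cW_n$.
\end{lem}

\begin{proof}
Suppose not, so that $\kappa=\om$. Let $\vp:\cD\to\cV$ be monotone and cofinal. For any $Z\sse\om\times\om$, put $\psi(Z)=\bigcup_{r\sse Z}\vp^*(r)$ and $Z^k=Z\cap((k+1)\times\om)$. Then $\psi(s)=\vp^*(s)$, and $\emptyset\ne\psi(Y)\sse\vp(Y)$ for $Y\in\cD$, by Lemma \ref{lem.cont}.

For all $s$ and $k$ there is $B_{s,k}\in\cV$ satisfying one of the following.
\begin{enumerate}
\item[(a)] $\psi(s\cup Y^k)\cap B_{s,k}=\emptyset$ for some $Y\in\cD$.
\item[(b)] $\psi(s\cup Y^k)\sse^*B_{s,k}$ for no $Y\in\cD$.
\end{enumerate}
Otherwise $Y^k\mapsto\psi(s\cup Y^k)\setminus\min\,(Y)_0$ would be a monotone cofinal map from $\prod_{n\le k}\cW_n$ to $\cV$. Take $X\in\cD$ with $\vp(X)\sse^*B_{s,k}$ for all $s,k$.

For $s\sse X$, alternative (b) fails, so by (a) the set $\psi(s\cup Y^k)$ is finite for some $Y\sse X$ in $\cD$. Any of its elements outside $\vp^*(s)$ can be removed by shrinking $Y$. Hence there is $Y_{s,k}\in\cD$ with $\psi(s\cup Y_{s,k}^k)=\psi(s)$. Fusion gives $Y=\bigcup_is_i\in\cD$ with $s_{i+1}\sse s_i\cup Y^i_{s_i,i}$. Then $\psi(s_{i+1})=\psi(s_i)$ for all $i$, so $\psi(Y)=\psi(\emptyset)=\emptyset$, a contradiction.
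\end{proof}

\begin{lem}\label{lem.sections}
If $\cW$ and the $\cV_n$ are ultrafilters and $\lim_{n\to\cW}\cV_n\le_T\cD$, then $\cV_n\le_T\cD$ for $\cW$-many $n$.
\end{lem}

\begin{proof}
Let $\vp$ witness the reduction. Apply Lemma \ref{lem.cont}(1) to the map $\chi(Y)=\{n:(\vp(Y))_n\in\cV_n\}$ to obtain $X$ and the sets $s_n$. Suppose that $E=\{n:\cV_n\not\le_T\cD\}$ is in $\cW$. Let $n\in E$. For each $r\sse s_n$ with $n\in\chi^*(r)$, the map $Y\mapsto(\vp(r\cup Y))_n$ is a monotone map into $\cV_n$, so it is not cofinal. Hence some $B_n\in\cV_n$ includes no value of any of these finitely many maps.

Take $Y\sse X$ in $\cD$ with $\vp(Y)\sse\bigcup_{n\in E}\{n\}\times B_n$, and take $n\in\chi(Y)$. For $r=Y\cap s_n$ we have $n\in E\cap\chi^*(r)$ and $(\vp(r\cup Y))_n\sse B_n$, a contradiction.
\end{proof}

\section{The isomorphism classes Tukey reducible to a p-point}\label{sec.iso}

Fix a p-point $\cU$ and a nonprincipal ultrafilter $\cV$, both on $\om$, and a monotone cofinal $\vp:\cU\to\cV$. For finite $s\sse\om$, define
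\[
K_s=\{p\in\beta\om:\vp(s\cup Y)\in p\text{ for all }Y\in\cU\}.
\]
These closed sets increase with $s$, and $K_\emptyset=\{\cV\}$. The principal members of $K_s$ correspond to the elements of $\vp^*(s)$. Since a filter is the intersection of the ultrafilters extending it, we have the following.
\begin{enumerate}
\item[$(*)$] If $A$ belongs to every member of $K_s$, then $\vp(s\cup Y)\sse A$ for some $Y\in\cU$. For this $Y$ and any $t\sse s\cup Y$, the set $A$ belongs to every member of $K_t$.
\end{enumerate}
We use two standard facts about $\beta\om$. Infinite closed sets are uncountable, and the points of a countable discrete set have pairwise disjoint members.

\begin{prop}\label{prop.finite}
There is $X\in\cU$ such that $K_s$ is finite for all $s\sse X$.
\end{prop}

\begin{proof}
Otherwise the family $\cF$ of $\sse$-minimal $t$ with $K_t$ infinite is large. The union $K$ of all the finite sets $K_r$ is countable. So we can choose pairwise distinct points $p^j_t\in K_t\setminus K$, for $t\in\cF$ and $j<2$. List them as $q_k$, $k<\om$. Given $s$ and $k$, choose $A_{s,k}\notin q_k$ which belongs to every member of every finite $K_r$ with $r\sse s$. By $(*)$, choose $Y_{s,k}$ with $\vp(r\cup Y_{s,k})\sse A_{s,k}$ for all these $r$. Let $Y=\bigcup_ks_k$ be given by fusion.

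If $t\in\cF|Y$ and $t\not\sse s_k$, then $r=t\cap s_k$ is a proper subset of $t$, so $K_r$ is finite. Since $t\sse r\cup Y_{s_k,k}$, both $p^0_t$ and $p^1_t$ contain $A_{s_k,k}$. Thus each $q_k$ has a neighborhood containing only finitely many of the points $p^j_t$ with $t\in\cF|Y$. These points therefore form a discrete set, and have pairwise disjoint members $A^j_t$. By $(*)$ for $s=\emptyset$, each member of $\cV$ belongs to $p^0_t$ and $p^1_t$ for some $t\in\cF|Y$. So it meets both of the disjoint sets $\bigcup_tA^0_t$ and $\bigcup_tA^1_t$. This is impossible for an ultrafilter.
\end{proof}

Fix such an $X$. For each $s\sse X$, fix a partition of $\om$ into sets $N_s(p)\in p$, $p\in K_s$.

\begin{proof}[Proof of Theorem \ref{thm.A}(1)]
Principal ultrafilters are trivially basically generated, so it suffices to treat $\cV$. By $(*)$, for $s\sse X$ choose $Y_s\in\cU$ with $\vp(r\cup Y_s)\sse\bigcup_{p\in K_r}N_s(p)$ for all $r\sse s$. Let $X'=\bigcup_is_i$ be given by fusion. If $Y\sse X'$ is in $\cU$, $p\in K_{s_i}$, and $\vp(Y)$ meets $N_{s_i}(p)$, then $p\in K_{Y\cap s_i}$, and hence $\vp(Y)\in p$.

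Consider the base $\{\vp(Y):Y\sse X',\ Y\in\cU\}$, and suppose $\vp(Z_n)\to\vp(Z)$ in this base. Let $s\sse Z$, and take $i$ with $s\sse s_i$. For each $p\in K_s$, the set $\vp(Z)$ meets $N_{s_i}(p)$. So for all large $n$, the set $\vp(Z_n)$ meets it too, and thus belongs to $p$. As $K_s$ is finite, $(*)$ gives for each $k$ some $n\ge k$ and $Y_{s,k}\in\cU$ with $\vp(s\cup Y_{s,k})\sse\vp(Z_n)$. Fusion inside $Z$ now yields $Y\in\cU$ with $\vp(Y)\sse\vp(Z_n)$ for infinitely many $n$.
\end{proof}

\begin{defn}
A family $\cH$ of nonempty finite sets is \emph{locally finite} if each point lies in only finitely many of its members. A \emph{local image} of $\cU$ is an ultrafilter of the form $f(\cU\re\cH)$, where $\cH$ is large and locally finite and $f:\cH\to\om$ is finite-to-one.
\end{defn}

For locally finite $\cH$, the relation $Y\sse^*Y'$ implies $\cH|Y\sse^*\cH|Y'$. So $\cU\re\cH$ is a p-filter, and local images are p-points $\le_T\cU$. If $\cU$ is rapid, so are they. Indeed, given an increasing $h$, let $h'(n)$ be such that $f(t)<h(n)$ implies $t\sse h'(n)$. Take $Y\in\cU$ with $|Y\cap h'(2^{i+1})|\le i$ for all $i$. Then $|f[\cH|Y]\cap h(n)|\le2^i-1\le n$ whenever $2^i\le n+1<2^{i+1}$.

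\begin{lem}\label{lem.rapid}
Suppose $\cU$ is rapid. Let $\cT$ be a family of finite sets with $\emptyset\in\cT$. Suppose that for no $s\in\cT$ is there a large locally finite $\cH$ with $s\cup t\notin\cT$ for all $t\in\cH$. Then some $Y\in\cU$ has $Y\cap n\in\cT$ for infinitely many $n$.
\end{lem}

\begin{proof}
Given countably many sets $X_{s,k}\in\cU$, there are $Y\in\cU$ and a partition of $\om$ into intervals $J_i=[n_i,n_{i+1})$ such that
\begin{enumerate}
\item[(i)] $Y\setminus n_{i+1}\sse X_{s,k}$ whenever $s\sse n_i$ and $k\le i$;
\item[(ii)] $Y$ misses $J_0$ and does not meet two consecutive intervals;
\item[(iii)] $|Y\cap J_{i+1}|\le i$.
\end{enumerate}
For (i), take a pseudo-intersection and then choose the $n_i$. Shrink it to obtain (ii), and use rapidity for (iii).

We show by induction on $k$ that for each $s\in\cT$ there is $X_{s,k}\in\cU$ such that $s\cup t\in\cT$ for all $t\sse X_{s,k}$ of size at most $k$. This is trivial for $k=0$. Given the sets for $k$, take $Y$ and the $J_i$ as above, and fix $s\in\cT$. The nonempty sets $t$ which lie in a single interval and have $s\cup t\notin\cT$ form a locally finite family. So some $Z\sse Y$ in $\cU$ includes none of them. We may assume $Z\cap n_j=\emptyset$, where $j>k$ and $s\sse n_j$. Let $t\sse Z$ with $0<|t|\le k+1$, and let $J_i$ be the first interval which $t$ meets. Then $s'=s\cup(t\cap J_i)\in\cT$. The rest of $t$ has size at most $k$ and lies in $Y\setminus n_{i+2}\sse X_{s',k}$. So $X_{s,k+1}=Z$ works.

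Now take $Y$ and the $J_i$ for all the sets $X_{s,k}$ together. We have $Y\cap n_1=\emptyset\in\cT$. If $s=Y\cap n_{i+1}\in\cT$ and $Y$ meets $J_{i+1}$, then $s\sse n_i$, and $Y\cap J_{i+1}$ is a subset of $X_{s,i}$ of size at most $i$. By induction, every $Y\cap n_i$ is in $\cT$.
\end{proof}

Let $Y/j$ denote $Y$ with its first $j$ elements removed. This operation is monotone in $Y$. If $\cW$ is a rapid p-point and $A_j\in\cW$ for $j<\om$, then
\begin{equation}\label{eq.power}
\text{there is }Y\in\cW\text{ with }Y/j\sse A_j\text{ for all }j.
\end{equation}
To see this, choose $Y$ and $h$ with $Y\setminus h(j)\sse A_j$, and shrink $Y$ so that $|Y\cap h(j)|\le j$. In particular $\prod_{j<\om}\cW\le_T\cW$, as shown in \cite{DT0}.

\begin{proof}[Proof of Theorem \ref{thm.A}(2)]
For thick $R\sse T$, the ultrafilter $\cV_T$ is Tukey reducible to the product of the labels $\cW_\sigma$, $\sigma\in R$: send $(Y_\sigma)_\sigma$ to the set of terminal $\rho\in R$ with $\rho(i)\in Y_{\rho\re i}$ for all $i<|\rho|$. If all labels are $\le_T\cU$, it follows from \eqref{eq.power} that $\cV_T\le_T\cU$.

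Conversely, let $\cC\sse\beta\om$ consist of the ultrafilters isomorphic to some $\cV_T$ whose labels are local images of $\cU$. It contains the principal ultrafilters. Suppose that $\cV\notin\cC$, and put $\cT=\{s\sse X:K_s\cap\cC=\emptyset\}$. Then $\emptyset\in\cT$. By Lemma \ref{lem.cont}(1), each $Y\in\cU$ includes some $r$ with $\vp^*(r)\ne\emptyset$, and no superset of $r$ is in $\cT$. So by Lemma \ref{lem.rapid} there are $s\in\cT$, a large locally finite family $\cH$ of subsets of $X$, and points $p_t\in K_{s\cup t}\cap\cC$ for $t\in\cH$.

Passing to a large subfamily, we may assume that a single $q\in K_s$ has $N_s(q)\in p_t$ for all $t\in\cH$. Applying $(*)$ to $A\cup(\om\setminus N_s(q))$, we get
\begin{equation}\label{eq.limit}
\{t\in\cH:A\in p_t\}\in\cU\re\cH\quad\text{for all }A\in q.
\end{equation}
Since $q\notin\cC$, we can choose $A_t\in q\setminus p_t$. Since $\cU\re\cH$ is a p-filter, we may shrink $\cH$ again so that each $A_t$ belongs to $p_{t'}$ for all but finitely many $t'\in\cH$. Then $t\mapsto p_t$ is finite-to-one and has discrete range. List the range without repetition as $d_n$, $n<\om$, choose disjoint sets $D_n\in d_n$, and define $f$ by $p_t=d_{f(t)}$.

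By \eqref{eq.limit}, the filter $\cW=f(\cU\re\cH)$ contains every $E$ with $\bigcup_{n\in E}D_n\in q$. So $\cW$ is an ultrafilter, and hence a local image. By \eqref{eq.limit} again, each $A\in q$ lies in $d_n$ for $\cW$-many $n$. As the $D_n$ are disjoint, $q\cong\lim_{n\to\cW}d_n$. Thus $q\in\cC$, a contradiction.

Finally, $\lim_{n\to\cW}\cV_n$ is a p-point, for nonprincipal $\cW$, only if $\cW$-many $\cV_n$ are principal, and then it is isomorphic to $\cW$. Therefore
\begin{equation}\label{eq.local}
\text{every p-point $\le_T\cU$ is isomorphic to a local image of $\cU$,}
\end{equation}
and so is rapid.
\end{proof}

We turn to the example showing that rapidity is needed. The next lemma uses normed blocks, in the manner of Blass \cite{Bl}.

\begin{lem}\label{lem.lift}
Assume CH. Let $\cG$ be a p-filter such that $\pi(\cG)$ is an ultrafilter for some finite-to-one map $\pi$ into $\om$. Then $\cG$ is Tukey reducible to a p-point.
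\end{lem}

\begin{proof}
Let $I_k=\pi^{-1}\{k\}$. A \emph{box} at level $k$, with support $J\sse I_k$ and norm $d$, is a set $\{k\}\times\prod_{x\in I_k}A_x$, where $A_x\sse\om$ has size $r_k(d)$ for $x\in J$ and size $1$ otherwise. Here $2=r_k(0)<r_k(1)<\cdots$ are chosen by the finite product Ramsey theorem, so that every $2$-colored box of norm $d+1$ includes a monochromatic box of norm $d$ with the same support. Call $Z$ \emph{admissible} if it is a union of boxes at distinct levels, their norms tend to infinity, and the union $u(Z)$ of their supports is in $\cG$.

Every $2$-colored admissible set has a monochromatic admissible subset: discard the boxes of norm $0$, make the others monochromatic, and keep the color which occurs at $\pi(\cG)$-many levels. Given $Y\in\cG$, every admissible set has an admissible subset $Z$ with $u(Z)\sse Y$. Every $\sse^*$-decreasing sequence $(Z_n)$ of admissible sets has an admissible pseudo-intersection. To find one, take $Y\in\cG$ almost contained in each $u(Z_n)$. Choose $k_0<k_1<\cdots$ so that, from level $k_n$ on, $Z_n$ is contained in all earlier terms, has norms at least $n$, and has supports covering $Y$. Then use the boxes of $Z_n$ at the levels in $[k_n,k_{n+1})$.

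By CH there is a $\sse^*$-decreasing $\om_1$-sequence of admissible sets which generates a p-point $\cU$ and whose images under $u$ form a base of $\cG$. Send $Z\in\cU$ to the set of those $x$ for which two points of $Z$ at level $\pi(x)$ differ in coordinate $x$. This is a monotone cofinal map into $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}(3)]
Under CH there is a nonprincipal ultrafilter $\cW$ whose Mathias forcing adds no dominating real \cite{Ca}. By \cite{HM}, this means that every decreasing sequence $(\cF_n)$ of $\cW$-large families has a $\cW$-large pseudo-intersection. Applying this to the families $\cF_n|(\om\setminus n)$, we see that there are finite $\cH_n\sse\cF_n$ whose union is large.

Let $B$ be the tree of finite subsets of $\om$ under end-extension $\sqsubseteq$, and let $G,E\sse B\setminus\{\emptyset\}$. A \emph{path from $b$} is a set $c\sqsupset b$ all of whose \emph{nodes}, that is, all $d$ with $b\sqsubset d\sqsubseteq c$, are in $G$. It \emph{uses} $Y$ if $c\setminus b\sse Y$. Call $(G,E)$ \emph{good} if for all $b\in B$ and $Y\in\cW$, some path from $b$ uses $Y$ and ends in $E$. Goodness is preserved by finite changes, and by intersecting both sets with $\{d:\max d\in Y\}$ for $Y\in\cW$.

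\emph{A decreasing sequence of good pairs $(G_n,E_n)$ has a good pseudo-intersection.} For each $b$ and each $n$ with $b\sse n$, choose finitely many $G_n$-paths $c$ from $b$ ending in $E_n$. Do this so that, for each $b$, the chosen sets $c\setminus b$ form a large family. Let $G$ consist of the nodes of the chosen paths, and $E$ of their last nodes.

\emph{Let $\Lambda(G,E)$ be the set of paths from $\emptyset$ which end in $E$. For each $A\sse B$, every good pair includes a good pair $(G',E')$ such that $\Lambda(G',E')$ is contained in $A$ or disjoint from $A$.} Say that $O\sse B$ \emph{leads to} $A$ if for all $b\in O$ and $Y\in\cW$, some path from $b$ uses $Y$, has its nodes in $O$, and ends in $E\cap A$. Put $O_0=B$ and take intersections at limit stages. Let $O_{\gamma+1}$ consist of those $b\in O_\gamma$ such that for all $Y\in\cW$, some path from $b$ uses $Y$, has its nodes in $O_\gamma$, and ends in $E\cap A$. The eventual value $O_\infty$ leads to $A$.

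We check that $B\setminus O_\infty$ leads to $B\setminus A$, by induction on the $\gamma$ with $b\in O_\gamma\setminus O_{\gamma+1}$. Let $Y\in\cW$ be small enough to witness $b\notin O_{\gamma+1}$, and take a path from $b$ which uses $Y$ and ends in $E$. As long as its nodes stay in $O_\gamma$, they are outside $O_{\gamma+1}$, since otherwise a concatenation of paths would contradict the choice of $Y$. If they stay in $O_\gamma$ to the end, the path ends outside $A$. If not, cut the path at its first node outside $O_\gamma$, and continue it by the induction hypothesis.

So some $O$ containing $\emptyset$ leads to a set $A'\in\{A,B\setminus A\}$. Obtain $G'$ from $G$ by removing the nodes outside $O$ whose immediate predecessor is in $O$, and put $E'=E\setminus(O\setminus A')$. Then $\Lambda(G',E')\sse A'$. The new pair is good, since an old path from a point outside $O$ either avoids $O$, or can be cut at its first node in $O$ and continued inside $O$.

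Regard pairs as subsets of $(B\setminus\{\emptyset\})\times2$. By CH and the facts just proved, a $\sse^*$-decreasing $\om_1$-sequence of good pairs generates a p-filter $\cG$ with the following properties. All its members are good, its image under the finite-to-one map $(d,i)\mapsto\max d$ is $\cW$, and the values of $\Lambda$ on $\cG$ form a base of an ultrafilter $\cV$. Then $\cV\le_T\cG$, so by Lemma \ref{lem.lift}, $\cV$ is Tukey reducible to a p-point.

If $(G,E)$ is good, each path from $\emptyset$ is a limit, in $\mathcal P(\om)$, of longer paths belonging to $\Lambda(G,E)$. So every member of $\cV$ has uncountable closure. On the other hand, for any Fubini tree $T$, any map from its terminal nodes into $\mathcal P(\om)$ sends some member of $\cV_T$ to a set with countable closure. This follows by induction on $T$. Let $x_n$ be the limit of the map along $\cV_{T_{\langle n\rangle}}$. Choose a member of that ultrafilter whose image has countable closure and lies within distance $2^{-n}$ of $x_n$. Then restrict $n$ to a member of the p-point $\cW_\emptyset$ on which $(x_n)$ converges. Hence $\cV$ is isomorphic to no $\cV_T$.
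\end{proof}

\section{Construction of the $\xi$-blocks and $\xi$-conditions, for $\xi<\om_1$}

Fix $S$ and $P$ as in Theorem \ref{thm.C}, with greatest element $\top$. Fix an injection $\ell:P\to\om_1$ with $\ell(\top)=0$. Since $S$ is $\sigma$-bounded and $P$ generates $S$, there is a nonincreasing sequence $(z_\eta)_{\eta<\om_1}$ in $P$ with $z_{\ell(a)}\le a$ for all $a\in P$.

The set of \emph{sorts} is the disjoint union $\Sigma=P\sqcup\om_1$. The sorts in $\om_1$ are called \emph{levels}. For a level $\eta$ put $\ell(\eta)=\eta$ and $v(\eta)=z_\eta$, and for $a\in P$ put $v(a)=a$. Thus
\begin{equation}\label{eq.v}
v(\eta)\le v(a)\quad\text{whenever }\ell(a)\le\eta.
\end{equation}
Each sort $a$ will carry a p-point whose Tukey type corresponds to $v(a)$. The levels provide the lower bounds which Lemma \ref{lem.lower} demands.

Let $\Sigma_\xi=\{a\in\Sigma:\ell(a)\le\xi\}$. The countable language $L_\xi$ consists of the sorts in $\Sigma_\xi$ and a symbol $F^\eta_{\bar a,c}$ for each $\eta<\xi$, each tuple $\bar a=(a_1,\dots,a_n)$ from $\Sigma_\eta$ with $n\ge 2$, and each $c\in\Sigma_\eta$ with $v(c)\le v(a_1)\vee\dots\vee v(a_n)$. A \emph{sublanguage} is a set $L\sse L_\xi$ which contains the level $\xi$ and, with each $F^\eta_{\bar a,c}$, contains the sorts $a_i$, $c$ and $\eta$.

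\begin{defn}
An \emph{$L$-structure} $A$ consists of the following.
\begin{enumerate}
\item Disjoint finite linearly ordered sets $A_a$, for the sorts $a\in L$. The set $A_\xi$ has exactly one element, the \emph{root}.
\item Maps $\pi_\eta:A_a\to A_\eta$, for levels $\eta\in L$ with $\eta\ge\ell(a)$. The map $\pi_\eta$ is the identity on $A_\eta$, and $\pi_\zeta\pi_\eta=\pi_\zeta$ for $\eta\le\zeta$. The \emph{ancestors} of $x$ are $x$ and the elements $\pi_\eta(x)$. Two elements are \emph{comparable} if one is an ancestor of the other.
\item A partial function from $\prod_iA_{a_i}$ to $A_c$ for each $F^\eta_{\bar a,c}\in L$. Whenever $F^\eta_{\bar a,c}(\bar x)=y$, all the $x_i$ have the same image under $\pi_\eta$ as $y$, and two of the $x_i$ are incomparable.
\end{enumerate}
A \emph{substructure} is a nonempty subset closed under all these functions where they are defined. An \emph{embedding} is an isomorphism onto a substructure, which is then called a \emph{copy}. The set of embeddings of $A$ into $B$ is $\Emb(A,B)$.
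\end{defn}

The ancestors of an element form a substructure, whose isomorphism type depends only on the sort of the element. If two structures intersect in a common substructure $D$, a \emph{free amalgam} of them over $D$ is their union, with no new values of functions, and with any linear orders extending the given ones. It is an $L$-structure, and both given structures are substructures of it.

For finite $L$, let $\cK_L$ be the class of $L$-structures. For $\eta\le\xi$, let $\eta^L$ be the least level of $L$ which is $\ge\eta$.

\begin{defn}
An $L_\xi$-structure $B$ is \emph{supported} by a finite sublanguage $L$ if all function symbols and all sorts from $P$ outside $L$ are empty in $B$, and $\pi_{\eta^L}:B_\eta\to B_{\eta^L}$ is an order isomorphism for each $\eta\le\xi$. A \emph{$\xi$-block} is an $L_\xi$-structure supported by some finite $L$.
\end{defn}

A block supported by $L$ is supported by every larger finite sublanguage. Each $A\in\cK_L$ is the reduct of a block $A^*$ supported by $L$, which is unique up to isomorphism. Restriction is a bijection from $\Emb(A^*,B^*)$ to $\Emb(A,B)$. Consequently there are only countably many $\xi$-blocks up to isomorphism, there are finitely many embeddings between two of them, and any two embed into a third.

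Let $B$ be a $\xi$-block and $\eta\le\xi$. For $r\in B_\eta$, the elements $x$ with sort in $\Sigma_\eta$ and $\pi_\eta(x)=r$ form an $\eta$-block. We call these blocks the \emph{$\eta$-pieces} of $B$. Every $\eta$-block is the only $\eta$-piece of a $\xi$-block, its \emph{trivial extension}, obtained by adding one element at each level in $(\eta,\xi]$ and nothing else.

Fix disjoint countably infinite sets $N_a$, $a\in\Sigma$, with $N_\top=\om$.

\begin{defn}
A \emph{$\xi$-condition} is a set $X$ of pairwise disjoint $\xi$-blocks such that every $\xi$-block embeds into infinitely many members of $X$, and $X_a:=\bigcup_{B\in X}B_a$ is a coinfinite subset of $N_a$ for each $a\in\Sigma_\xi$.

Let $Y$ be a $\xi$-condition and $X$ an $\eta$-condition, with $\eta\le\xi$. Write $Y\le X$ if every $\eta$-piece of a member of $Y$ is a substructure of a member of $X$. Write $Y\le^*X$ if this holds after discarding finitely many members of $Y$.
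\end{defn}

Both relations are transitive, and $Y\le^*X$ implies $Y_a\sse^*X_a$ for $a\in\Sigma_\eta$. Distinct $\eta$-pieces have distinct roots, so when $Y\le X$ they lie in distinct members of $X$. The $\eta$-pieces of the members of a $\xi$-condition form an $\eta$-condition, as one sees by using trivial extensions.

When $\xi$ is understood, $C_0,C_1,\dots$ lists the isomorphism types of $\xi$-blocks, each infinitely often. Choosing copies of the $C_n$ in distinct members of a $\xi$-condition $X$ gives a $\xi$-condition $Y\le X$.

\begin{lem}\label{lem.limit}
Let $(X^\eta)_{\eta<\xi}$ be $\le^*$-decreasing, where $X^\eta$ is an $\eta$-condition. Then some $\xi$-condition is $\le^*$ every $X^\eta$.
\end{lem}

\begin{proof}
For $\xi=0$, take disjoint copies of the $C_n$. Otherwise choose $\eta_0\le\eta_1\le\cdots<\xi$ such that each $\eta<\xi$ is at most some $\eta_n$. Discarding finitely many members from each, we may assume $X^{\eta_{n+1}}\le X^{\eta_n}$. (If an ordinal is repeated, use the same condition again.) For each $a\in\Sigma_\xi$, the union of those sets $X^{\eta_n}_a$ which are defined is then coinfinite. Let $R_a$ be an infinite and coinfinite subset of its complement in $N_a$.

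Choose disjoint copies of the $C_n$ successively. Embed the finitely many $\eta_n$-pieces of $C_n$ into distinct members of $X^{\eta_n}$ which are disjoint from the earlier copies. This excludes only finitely many members, since a member meeting the $m$-th copy contains the root of one of its $\eta_m$-pieces. Send each remaining element of $C_n$ to an unused point of the appropriate $R_a$. The copies form a $\xi$-condition, and those with index at least $n$ form a condition $\le X^{\eta_n}$.
\end{proof}

\section{Ramsey-classification theorems for $\xi$-blocks}

In the following theorem, functions are set-valued, so partial functions are allowed, and substructures are closed under them.

\begin{thm}[Evans, Hubi\v cka and Ne\v set\v ril {\cite[Theorem 1.3]{EHN}}]\label{thm.EHN}
Let $\cK$ be a hereditary class of finite structures, in a language with relations and functions, which has the joint embedding property and is closed under free amalgamation. Then the class of all linear orderings of members of $\cK$ is a Ramsey class.
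\end{thm}

Fix $\xi$ and a finite sublanguage $L$ of $L_\xi$.

\begin{lem}\label{lem.ramsey}
For $A,B\in\cK_L$ there is $C\in\cK_L$ such that every $2$-coloring of $\Emb(A,C)$ is constant on $\Emb(A,B')$ for some copy $B'$ of $B$.
\end{lem}

\begin{proof}
Drop the orders, allow any number of roots, and name the sorts by unary predicates. The resulting class satisfies the hypotheses of Theorem \ref{thm.EHN}. Fix an ordering of the sorts, and order $A$ and $B$ first by sort and then by their given orders. Take a Ramsey witness for these, and forget the comparisons between different sorts. Every copy of $A$ or $B$ lies in the part of the witness belonging to a single root. One of these parts works as $C$, since otherwise their bad colorings could be combined.
\end{proof}

An equivalence relation on a set of embeddings of $B$ is \emph{canonical} if, for some finite $D\sse B$, it relates $e$ and $e'$ exactly when $e\re D=e'\re D$. Versions of the next theorem for relational classes appear in \cite{DMT} and \cite{Ma}. The argument with stabilizers adapts a familiar one for free amalgamation classes; compare \cite{MT}.

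\begin{thm}[Finite canonization]\label{thm.fincanon}
For $B,C\in\cK_L$ there is $C'\in\cK_L$ such that every equivalence relation on $\Emb(B,C')$ is canonical on $\Emb(B,\tilde C)$ for some copy $\tilde C$ of $C$.
\end{thm}

\begin{proof}
Let $M$ be the Fra\"iss\'e limit of $\cK_L$. It is the union of a chain of finite substructures. For a finite substructure $A$, let $G_A$ be its pointwise stabilizer in $\Aut(M)$.

\begin{claim}\label{claim.gen}
If $A,A'$ are finite substructures of $M$ and $D=A\cap A'$, then $G_A$ and $G_{A'}$ generate $G_D$.
\end{claim}

\begin{proof}
Let $G$ be the group they generate. The embeddings of $A$ into $M$ which fix $D$ are the maps $u\re A$ with $u\in G_D$. Put $u\re A\approx w\re A$ iff $u^{-1}w\in G$. This is a $G_D$-invariant equivalence relation, and we must show that it has one class.

Call a pair $(e,e')$ of these embeddings \emph{free} if $e[A]\cup e'[A]$ is a substructure of $M$ and is a free amalgam of the two ranges over $D$. Call it \emph{close} if moreover $\max(ex,e'x)<\min(ey,e'y)$ whenever $x<y$ have the same sort. A close pair is determined, up to the action of $G_D$, by which of $ex$ and $e'x$ is the larger for each $x\in A\setminus D$.

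First, close pairs are $\approx$-related. Take a finite substructure $E\supseteq A\cup A'$. Amalgamate it freely over $A'$ with a copy of itself, placing the copy of each $x\notin A'$ immediately next to $x$, on any prescribed side. By homogeneity the copy can be realized as $u[E]$ with $u\in G_{A'}$. The set $A\cup u[A]$ meets $E$ in $A$ and meets $u[E]$ in $u[A]$, so the pair $(\mathrm{id}_A,u\re A)$ is free. It is close, it has the prescribed pattern, and it is $\approx$-related.

Next, let $(e,e')$ be free. Represent the order on each sort of $e[A]\cup e'[A]$ by real numbers. This gives maps $p,p':A\to\mathbb R$ which are increasing on each sort and agree on $D$. Subdivide the segment $(1-\lambda)p+\lambda p'$ finely, and perturb the intermediate maps off $D$. We obtain such maps $p=p_0,\dots,p_n=p'$, whose values off $D$ are distinct within each sort, and in which consecutive terms satisfy the inequalities for closeness. Order the free amalgam of $n+1$ copies of $A$ over $D$ by these maps, and embed it into $M$ over $e[A]\cup e'[A]$. This joins $e$ to $e'$ by a chain of close pairs, so $e\approx e'$.

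Finally, given any $e$ and $e'$, amalgamate a further copy of $A$ freely over $D$ with a finite substructure containing both ranges. This gives $e''$ such that $(e,e'')$ and $(e',e'')$ are free.
\end{proof}

Suppose the theorem fails. Then for each $A\in\cK_L$ there is a \emph{bad} equivalence relation on $\Emb(B,A)$, one which is canonical on no copy of $C$. The \emph{type} of a pair $(e,e')$ is the isomorphism type of the substructure generated by the two ranges, with $e$ and $e'$ distinguished. Only finitely many types occur in $A$, and the pairs of a given type correspond to the embeddings of a single structure. Applying Lemma \ref{lem.ramsey} once for each type, we find a bad relation on $\Emb(B,A)$ which depends only on types. A pointwise limit of such relations, along a chain of finite substructures exhausting $M$, is a bad $\Aut(M)$-invariant equivalence relation $\sim$ on $\Emb(B,M)$.

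Assume $B\sse M$. Then $G=\{u\in\Aut(M):u\re B\sim\mathrm{id}_B\}$ is a group containing $G_B$. Let $D\sse B$ be a substructure of least size with $G_D\sse G$. For $u\in G$ we have $G_{u[D]}=uG_Du^{-1}\sse G$, so $G_{D\cap u[D]}\sse G$ by Claim \ref{claim.gen}. By minimality $u[D]=D$, and since the sorts are linearly ordered, $u\in G_D$. Thus $G=G_D$. This says that $e\sim e'$ iff $e\re D=e'\re D$, which contradicts badness.
\end{proof}

For a $\xi$-block $B$ and a $\xi$-condition $X$, let $\Emb(B,X)$ be the set of embeddings of $B$ into members of $X$.

\begin{thm}\label{thm.canon}
Let $X$ be a $\xi$-condition.
\begin{enumerate}
\item For $a\in\Sigma_\xi$ and $A\sse N_a$, some $\xi$-condition $Y\le X$ has $Y_a\sse A$ or $Y_a\cap A=\emptyset$.
\item Let $B$ be a $\xi$-block and $g$ a finite-to-one function on $\Emb(B,X)$. There are a $\xi$-condition $Y\le X$ and a finite nonempty $D\sse B$ such that, for $e,e'\in\Emb(B,Y)$, we have $g(e)=g(e')$ iff $e\re D=e'\re D$.
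\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Lemma \ref{lem.ramsey} to the structure formed by the ancestors of an element of sort $a$. It shows that each block has, in infinitely many members of $X$, a copy whose sort $a$ lies inside $A$ or outside $A$. Since any two blocks embed into a third, the same alternative works for all blocks.

(2) The point is to find one $D$ for all the $C_n$, although $B$ may be infinite. There is a finite $B^\circ\sse B$ such that every element of $B$ is an ancestor of a member of $B^\circ$. Indeed, if $L$ supports $B$, take the elements whose sort is in $L$, is the level $0$, or is the successor of a level in $L$. For $x\in B^\circ$, let $\Omega_x$ be the set of ancestors of $x$, well-ordered from $x$ to the root. It is compact in the order topology, and hence so is $\Omega=\prod_{x\in B^\circ}\Omega_x$. For $\delta\in\Omega$, put $e\sim_\delta e'$ iff $e$ and $e'$ agree on all the $\delta(x)$.

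Let $C$ be a block. Every canonical relation on $\Emb(B,C)$, given by a set $D$, has the form $\sim_\delta$: let $\delta(x)$ be the first member of $\Omega_x$ in $D$, or the root if there is none. For $e,e'\in\Emb(B,C)$, the set $\{y\in\Omega_x:e(y)=e'(y)\}$ is a nonempty final segment. It is clopen, because for each limit $\lambda\le\xi$ the map $\pi_\lambda$ is injective on the levels of $C$ sufficiently close below $\lambda$. So the restriction of $\sim_\delta$ to the finite set $\Emb(B,C)$ is a locally constant function of $\delta$.

Let $\Delta_C$ be the set of $\delta$ such that infinitely many members of $X$ include a copy of $C$ on which $g$ induces $\sim_\delta$. This set is clopen. It is nonempty by Theorem \ref{thm.fincanon}, applied in a sublanguage supporting $B$ and $C$. If $C$ embeds into $C'$, then $\Delta_{C'}\sse\Delta_C$. By compactness, some $\delta$ lies in every $\Delta_C$. Choose corresponding copies of the $C_n$ in distinct members of $X$. Since $g$ is finite-to-one, we can arrange that its sets of values on different copies are disjoint. Let $D$ be the range of $\delta$.
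\end{proof}

\section{The Tukey ordering below a rapid p-point}\label{sec.tukey}

\begin{proof}[Proof of Theorem \ref{thm.B}]
By Theorem \ref{thm.A}(2), $\sT(\cU)$ consists of the types of the ultrafilters $\cV_T$ under consideration, and all labels are rapid. Let $T$ and $T'$ have labels $\cW_\sigma$ and $\cW'_\tau$. We show that $\cV_T\le_T\cV_{T'}$ iff $\Phi(T')\sse\Phi(T)$.

Suppose $\cV_T\le_T\cV_{T'}$, and let $R\sse T'$ be thick. Then $\cV_T\le_T\cD$, where $\cD$ is the product of the labels in $R$. By Lemma \ref{lem.sections}, the nodes $\sigma$ such that $\cV_{T_\rho}\le_T\cD$ for all $\rho\sqsubseteq\sigma$ form a thick subtree of $T$. Its labels satisfy $\cW_\sigma\le_T\cV_{T_\sigma}\le_T\cD$, so their types are in $I(R)$ by Lemma \ref{lem.compact}. Thus $I(R)\in\Phi(T)$.

Conversely, suppose $\Phi(T')\sse\Phi(T)$. List as $(\sigma_j,u_j)$ all pairs in which $\sigma_j$ is a nonterminal node of $T$, $u_j$ is a finite set of nonterminal nodes of $T'$, and there is a monotone cofinal map $\vp_j:\prod_{\tau\in u_j}\cW'_\tau\to\cW_{\sigma_j}$. For thick $R\sse T'$, put
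\[
E_\sigma(R)=\bigcup\bigl\{\vp_j\bigl((R(\tau)/j)_{\tau\in u_j}\bigr):\sigma_j=\sigma,\ u_j\sse R\bigr\}.
\]
Let $\Theta(R)$ be the set of terminal $\rho\in T$ with $\rho(i)\in E_{\rho\re i}(R)$ for all $i<|\rho|$. The map $\Theta$ is monotone. If the type of $\cW_\sigma$ is in $I(R)$, then $E_\sigma(R)\in\cW_\sigma$. Since $I(R)\in\Phi(T)$, it follows that $\Theta(R)\in\cV_T$.

To see that $\Theta$ is cofinal, let sets $A_\sigma\in\cW_\sigma$ be given. Choose $A_{j,\tau}\in\cW'_\tau$ with $\vp_j((A_{j,\tau})_{\tau\in u_j})\sse A_{\sigma_j}$. By \eqref{eq.power}, there is a thick $R$ with $R(\tau)/j\sse A_{j,\tau}$ whenever $\tau\in R\cap u_j$. Then $E_\sigma(R)\sse A_\sigma$ for all $\sigma$. The thick subtrees of $T'$ are order-isomorphic to a base of $\cV_{T'}$, so $\cV_T\le_T\cV_{T'}$.

Now let $I_0\supseteq I_1\supseteq\cdots$ be countably generated ideals. Choose p-points $\cW^k_0,\cW^k_1,\dots$ whose types generate $I_k$. By Lemma \ref{lem.lower}, some p-point $\cW$ has its type in every $I_k$. Label the nodes of length at most $1$ by $\cW$, and above $\langle k,n\rangle$ place the tree of height $n+1$ whose nodes of length $i$ are labelled $\cW^k_i$. For every thick subtree $R$ of the resulting tree, $I(R)=I_k$ with $k=\min R(\emptyset)$. So its filter is generated by the $I_k$. If $\Id(\sS(\cU))$ is countable, every filter has this form.
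\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
We construct a $\le^*$-decreasing sequence of $\xi$-conditions $X^\xi$, $\xi<\om_1$. At stage $\xi$, take $X$ from Lemma \ref{lem.limit}, and refine it to $X^\xi\le X$ according to one of the tasks below. By CH there are $\aleph_1$ tasks, so we can handle each at a stage when its sorts are in $\Sigma_\xi$.

\emph{Task 1: a set $A\sse N_a$.} Use Theorem \ref{thm.canon}(1) to make $X^\xi_a$ a subset of $A$ or disjoint from $A$.

\emph{Task 2: an increasing $h:\om\to\om$.} Let $k_n$ be the total number of elements of sort $\top$ in $C_0,\dots,C_n$. Choose a copy of $C_n$ whose elements of sort $\top$ are at least $h(k_n)$. Then $|X^\xi_\top\cap h(i)|\le i$ for all $i$.

\emph{Task 3: a finite nonempty $\Gamma\sse\Sigma$, a sort $c$ with $v(c)\not\le b:=\bigvee v[\Gamma]$, a family $\cF$ of finite subsets of $\bigcup_{a\in\Gamma}N_a$, and $f:\cF\to N_c$.} The argument follows the pattern used in \cite{DT0} to separate an ordered-union ultrafilter from its min-max projection. Write $Y_\Gamma=\bigcup_{a\in\Gamma}Y_a$. For each $n$, take $L\supseteq\Gamma\cup\{c\}$ supporting $C_n$. In the $L$-reduct of $C_n$, the elements whose sort $a$ has $v(a)\le b$ form a substructure, by \eqref{eq.v} and the definition of $L_\xi$. Let $M_n$ be a free amalgam of two copies of the reduct over this substructure, and embed the blocks $M_n^*$ into distinct members of $X$.

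We obtain $\xi$-conditions $Y^0,Y^1\le X$ with $Y^0_c\cap Y^1_c=\emptyset$, and a memberwise isomorphism $\tau$ from $Y^0$ to $Y^1$ which fixes $Y^0_\Gamma$ pointwise. If some $\xi$-condition $Y\le Y^0$ has $f[\cF|Y_\Gamma]\sse Y^0_c$, let $X^\xi=\tau Y$. Otherwise let $X^\xi=Y^0$. Accordingly, one of the following holds.
\begin{enumerate}
\item[(3a)] $f[\cF|X^\xi_\Gamma]\cap X^\xi_c=\emptyset$.
\item[(3b)] No $\xi$-condition $Y\le X^\xi$ has $f[\cF|Y_\Gamma]\sse X^\xi_c$.
\end{enumerate}

\emph{Task 4: a locally finite family $\cH$ on $N_\top$ and a finite-to-one $f:\cH\to\om$.} Suppose first that each block has, in infinitely many members of $X$, a copy including no member of $\cH$. By local finiteness we can choose such copies of the $C_n$ so that no member of $\cH$ meets two of them. Then $\cH|X^\xi_\top=\emptyset$.

Otherwise, after discarding finitely many members of $X$, there is a block $B$ such that the range of each $e\in\Emb(B,X)$ includes some $t(e)\in\cH$. The function $g(e)=f(t(e))$ is finite-to-one. Choose $X^\xi$ and $D\sse B$ by Theorem \ref{thm.canon}(2).

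\smallskip
This completes the construction. Let $\cU^a$ be the filter on $N_a$ generated by the sets $X^\xi_a$ and the cofinite sets. By Task 1 it is an ultrafilter. It is a p-point, since the $X^\xi_a$ form a $\sse^*$-decreasing sequence of length $\om_1$. By Task 2, $\cU:=\cU^\top$ is rapid. Taking the $\xi$-pieces of all but finitely many members of a sufficiently late condition, we obtain the following.
\begin{enumerate}
\item[$(\dagger)$] Given $A_a\in\cU^a$ for finitely many $a\in\Sigma_\xi$, there is a $\xi$-condition $Y\le X^\xi$ with $Y_a\sse A_a$ for these $a$, and with $Y_a\in\cU^a$ for all $a\in\Sigma_\xi$.
\end{enumerate}

\begin{claim}\label{claim.order}
For finite nonempty $\Gamma\sse\Sigma$ and $c\in\Sigma$, we have $\cU^c\le_T\prod_{a\in\Gamma}\cU^a$ iff $v(c)\le\bigvee v[\Gamma]$.
\end{claim}

\begin{proof}
Let $\cD$ be the product. If $\cU^c\le_T\cD$, then $\cU^c=f(\cD\re\cF)$ for some $\cF$ and $f$, by Lemma \ref{lem.cont}. This is incompatible with (3a), and by $(\dagger)$ with (3b). So these data are not an instance of Task 3, and $v(c)\le\bigvee v[\Gamma]$.

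Conversely, assume this inequality. List $\Gamma$ as $\bar a$, with a repetition $a_1=a_2$. Take $\eta$ greater than $\ell(c)$ and all the $\ell(a_i)$. Let $F$ be the union of the interpretations of $F^\eta_{\bar a,c}$ in the members of $X^{\eta+1}$. We claim that the monotone map $(A_i)_i\mapsto F[\prod_iA_i]$ sends $\prod_i\cU^{a_i}\equiv_T\cD$ cofinally into $\cU^c$.

There is an $(\eta+1)$-block in which $F^\eta_{\bar a,c}(\bar x)=y$ for some $\bar x$ and $y$: take distinct elements of the required sorts whose chains of ancestors first meet at level $\eta$. Hence, by $(\dagger)$, the set $F[\prod_iA_i]$ meets every member of $\cU^c$, and so belongs to $\cU^c$. Given $A\in\cU^c$, take $Y\le X^{\eta+1}$ from $(\dagger)$ with $Y_c\sse A$. The members of $Y$ are substructures of distinct members of $X^{\eta+1}$, so $F[\prod_iY_{a_i}]\sse Y_c\sse A$.
\end{proof}

\begin{claim}\label{claim.all}
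Every p-point $\cW\le_T\cU$ is isomorphic to some $\cU^a$.
\end{claim}

\begin{proof}
By \eqref{eq.local} we may assume that $\cW=f(\cU\re\cH)$ is a local image. Let $\xi$ be the stage at which Task 4 handled $\cH$ and $f$. As $\cH$ is large, the second case occurred. Let $B$, $g$ and $D$ be as chosen there.

Suppose $D$ contains incomparable elements $d,d'$, of sorts $a,a'$. Let $F$ denote the symbol $F^\xi_{(a,a'),a}$. Let $B^0$ be the trivial extension of $B$ to a $(\xi+1)$-block, and obtain $B^1$ from $B^0$ by setting $F(d,d')=d$. Put
\[
E=\{g(e):e\in\Emb(B,X^\xi)\text{ and }F(ed,ed')\text{ is defined in }X^{\xi+1}\}.
\]
Let $A\in\cU$. By $(\dagger)$ there is a $(\xi+1)$-condition $Y\le X^{\xi+1}$ with $Y_\top\sse A$, and we may assume $Y\le X^\xi$. Embeddings of $B^0$ and $B^1$ into members of $Y$ restrict to $e_0,e_1\in\Emb(B,X^\xi)$. Both $g(e_0)$ and $g(e_1)$ lie in $f[\cH|A]$. We have $g(e_1)\in E$. We have $g(e_0)\notin E$, because $g(e)$ determines $e(d)$ and $e(d')$. So neither $E$ nor its complement is in $\cW$, a contradiction.

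Hence $D$ consists of ancestors of one of its elements $d$, of sort $a$, say. Then $j(e(d))=g(e)$, for $e\in\Emb(B,X^\xi)$, defines an injection $j$ on a subset of $N_a$. Let $A\in\cU$ and $A'\in\cU^a$. By $(\dagger)$, some $e$ has $e[B_\top]\sse A$ and $e(d)\in A'$. So $j^{-1}[f[\cH|A]]$ meets every member of $\cU^a$, and therefore belongs to it. Thus $j$ witnesses $\cU^a\cong\cW$.
\end{proof}

By Claim \ref{claim.order}, $\cU^a\equiv_T\cU^{v(a)}\le_T\cU$ for every sort $a$. By Claim \ref{claim.all}, $\sP(\cU)$ therefore consists of the types of the $\cU^a$ with $a\in P$. By Claim \ref{claim.order} again, sending $\bigvee\Gamma$ to the type of $\prod_{a\in\Gamma}\cU^a$, for finite nonempty $\Gamma\sse P$, is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.D}]
(1) Necessity is Lemma \ref{lem.lower}. For sufficiency, apply Theorem \ref{thm.C} with $P$ the set of principal down-sets of $Q$, and $S$ the set of their nonempty finite unions.

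(2) Suppose $\sT(\cU)$ is countable. Then $S=\sS(\cU)$ is countable, so it has a least element. By Theorem \ref{thm.B}, distinct ideals of $S$ give distinct members of $\sT(\cU)$. So $\Id(S)$ is countable, and $\sT(\cU)\cong\widehat S$. Conversely, if $\widehat S$ is countable, then so are $\Id(S)$ and $S$. Apply Theorem \ref{thm.C} with $P=S$, and then Theorem \ref{thm.B}.

(3) This follows from (2), since a finite upper semilattice with a least element is a lattice.
\end{proof}

\begin{examples}\label{ex}
(a) Let $S=(\alpha+1)^*$, with $\alpha$ countably infinite. Every ideal of $S$ is principal, and the filters of $\Id(S)$ correspond to the nonempty initial segments of $\alpha+1$. There is one nonprincipal filter for each limit ordinal $\lambda\le\alpha$, and $\widehat S\cong(\alpha+2)^*$. By Theorems \ref{thm.DT} and \ref{thm.B},
\[
\sT(\cU_\alpha)\cong(\alpha+2)^*\qquad(\om\le\alpha<\om_1).
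\]
So the statement in \cite{DT2} that every nonprincipal ultrafilter below $\cU_\alpha$ is Tukey equivalent to one of the p-points $\mathcal Y^\alpha_\beta$, $\beta\le\alpha$, defined there holds only for finite $\alpha$. For instance, $\lim_{n\to\mathcal Y^\om_\om}\mathcal Y^\om_n$ is strictly below each $\mathcal Y^\om_n$, and by Lemma \ref{lem.sections} it is strictly above $\mathcal Y^\om_\om$. That a Fubini product of such a decreasing sequence is its strict greatest lower bound was shown by Benhamou \cite{Be}. His description of Fubini products as greatest lower bounds is the closest precedent for Theorem \ref{thm.B}.

(b) Assume CH. Every finite lattice is an initial Tukey structure, including the nondistributive ones. For countably infinite $\alpha$ we also have $\widehat{\alpha+1}\cong\alpha+2$. Together with (a), this shows that a countably infinite ordinal $\delta$, or its reverse $\delta^*$, is the initial Tukey structure of a rapid p-point iff $\delta$ is the successor of a successor. In particular, $\om+2$ occurs, while $\om+1$ and $(\om+1)^*$ do not.

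(c) Assume CH, and let $S$ have one element. The ultrafilter $\cU$ constructed above is Tukey minimal, by Theorem \ref{thm.B}. No $\cU^a$ is selective: for $\eta>\ell(a)$, the partition of $X^\eta_a$ into the finite sets $B_a$, $B\in X^\eta$, has no selector in $\cU^a$, by $(\dagger)$. By Claim \ref{claim.all}, $\cU$ is a Tukey minimal ultrafilter which is not Tukey equivalent to any selective ultrafilter.
\end{examples}

\end{document}
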